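\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Thin counterexamples to the periodic tiling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic tiling conjecture holds for tiles of $\Z^3$ that lie in a plane, and was recently disproved for general tiles of $\Z^3$. We show that it already fails for a tile contained in the union of a plane and an adjacent parallel line, and hence for a tile with two layers. We also show that it fails in a group $\Z^2\times G_0$, with $G_0$ finite abelian, for a tile that meets only three cosets of $G_0$. The numbers two and three are best possible, and the tiling problem is undecidable in both classes. The proof uses a $p$-adic Sudoku puzzle with only three columns, together with an encoding that hides its solution from the tests that use long offsets.
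\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated abelian group and $F\subset G$ a finite non-empty set. We write $A\oplus F=G$ when the translates $a+F$, $a\in A$, partition $G$, and then say that $F$ \emph{tiles} $G$ with \emph{tiling set} $A$. A set is \emph{periodic} if it is invariant under a subgroup of finite index. We call $F$ an \emph{aperiodic tile} if it has a tiling set but no periodic one.

\begin{conjecture}[Periodic tiling conjecture, cf.\ \cite{LW}]\label{ptc}
If $F$ tiles $G$, then $F$ has a periodic tiling set.
\end{conjecture}

The following is known.
\begin{itemize}
\item The conjecture holds in $\Z$ \cite{N}, and in $\Z\times G_0$ for finite abelian $G_0$ \cite[Section 2]{GT2}.
\item It holds in $\Z^2$, by a theorem of Bhattacharya \cite{BH}; see also \cite{GT1}.
\item Greenfeld and Tao \cite{GTa,GT3} disproved it in $\Z^2\times G_0$ for a finite abelian $G_0$, and hence in $\Z^d$ and $\R^d$ for large $d$. They later showed that it is undecidable whether a single tile tiles a given periodic subset of such a group $\Z^2\times G_0$ \cite{GT4}.
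\item OpenAI \cite{OAI} obtained a counterexample with $G_0$ cyclic, and from it counterexamples in $\Z^3$ and $\R^3$.
\item Demaine and Langerman \cite{DL} proved that it is undecidable whether a finite set, even a connected one, tiles $\Z^3$.
\end{itemize}

The positive results depend only on the subgroup in which the tile lies. Indeed, suppose $F\subset G'\leq G$. A tiling of $G$ restricts to one of $G'$. Conversely, take a subgroup $G''$ such that $G'\oplus G''$ has finite index, and a set $R$ of coset representatives. Then a tiling set $A'$ in $G'$ gives the tiling set $A'+G''+R$ in $G$. Both operations preserve periodicity.

Thus an aperiodic tile of $\Z^2\times G_0$ meets at least three fibres $\{x\}\times G_0$, and an aperiodic tile of $\Z^3$ meets at least two layers $\{x\}\times\Z^2$. We show that both bounds are attained. Put $\Delta=\{(0,0),(1,0),(0,1)\}$.

\begin{theorem}[Three fibres]\label{fibres}
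There is a finite abelian group $G_0$ such that $\Z^2\times G_0$ has an aperiodic tile contained in $\Delta\times G_0$.
\end{theorem}

\begin{theorem}[Two layers]\label{layers}
There is an aperiodic tile $F$ of $\Z^3$ with
\begin{equation}\label{shape}
F\subset(\{0\}\times\Z^2)\cup(\{(1,0)\}\times\Z).
\end{equation}
\end{theorem}

\begin{theorem}[Undecidability]\label{undec}
No algorithm decides whether a finite set obeying \eqref{shape} tiles $\Z^3$. No algorithm decides, given $G_0$ and $F\subset\Delta\times G_0$, whether $F$ tiles $\Z^2\times G_0$.
\end{theorem}

This determines exactly which projections guarantee a periodic tiling.

\begin{corollary}\label{dichotomy}
\textup{(i)} Let $E\subset\Z^2$. Conjecture \ref{ptc} holds for all finite abelian $G_0$ and all $F\subset E\times G_0$ if and only if $E$ is collinear.

\textup{(ii)} Let $E\subset\Z$. Conjecture \ref{ptc} holds for all $F\subset E\times\Z^2$ if and only if $|E|\leq1$.
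\end{corollary}

\begin{corollary}\label{cts}
Some finite union of lattice unit cubes in the slab $[0,2]\times\R^2$ tiles $\R^3$ by translations, but has no tiling set in $\R^3$ that is invariant under a full-rank lattice.
\end{corollary}

We do not claim that these tiles are connected, and we make no attempt to keep them small. We have not been able to decide whether an aperiodic tile of $\Z^3$ can lie in three parallel lines. The proof of Theorem \ref{fibres} does give an aperiodic tile of $\Z^4$ in three parallel planes.

The argument follows the plan of Greenfeld and Tao \cite{GTa,GT3}: a ``Sudoku puzzle'' is written as a system of tiling equations, and these are stacked into one. We use their device \cite{GT4}, which goes back to Aanderaa and Lewis \cite{AL}, of indexing a domino tiling by two valuations. From \cite{OAI} we take the representation of a symbol by the non-constancy of a function on a cyclic group. Lemmas \ref{cycle} and \ref{activation} are variants of the cycle and activation tests of that paper. The ingredients from \cite{GT4} and \cite{OAI} were first combined in \cite{DL}.

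Thinness requires two new steps. The first concerns the puzzle. Each of its columns is encoded by a function that is constant in its own direction of $\Z^2$, and a triangle offers only three directions. The earlier puzzles have many columns. We show that three suffice, provided each cell records two significant $p$-adic digits instead of one.

The second concerns the test that forces every cell to contain a symbol. When the finite group is cyclic, this test uses long offsets in $\Z^2$. For us these offsets must stay in one layer, so they lead to cells containing unrelated symbols. We therefore attach to each position a family of \emph{slots}, holding all the translates of the triple of symbols at that position, and give each slot a \emph{tag} equal to its content. Every triple then occurs as a tag exactly once, whatever the symbols are. A test that ignores the slot and reads the tag sees a periodic configuration, and can use long offsets. A test that ignores the tag and follows one slot sees the puzzle.

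\section{Equivalence with a system of thin tiling equations}

We first combine several tiling equations into one without thickening the tile. Stacking is due to Greenfeld and Tao \cite{GT2,GT3}. For related rigid pieces see \cite{MSS}, and for a related probabilistic alignment argument see \cite{DL2}.

\begin{lemma}[A rigid partition]\label{jigsaw}
For every $n\geq4$ one can compute an integer $N\geq1$ and finite non-empty sets $E_1,\dots,E_n\subset\Z^2$, with $E_1,E_2,E_3\subset\{0\}\times\Z$, as follows. The sets $E_m+Nw$ $(1\leq m\leq n,\ w\in\Z^2)$ partition $\Z^2$, and in every partition of $\Z^2$ into sets $E_m+h$ all the vectors $h$ are congruent modulo $N$.
\end{lemma}

\begin{proof}
Intervals in this proof consist of integers. Let $R_m=\{0\}\times[-2N,2N)$ for $m\leq3$, and $R_m=[-2N,2N)^2$ otherwise. For each class of $\Z^2/N\Z^2$ independently, choose uniformly a pair $(m,w)$ with $w\in R_m$ in that class, and put $w$ in $E_m$. Each pair has probability at least $1/(16n)$. The sets $E_m+Nw$ partition $\Z^2$; call them \emph{standard} pieces. A \emph{segment} is a set of $N$ vertically consecutive points. We require:
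\begin{itemize}
\item[(a)] $E_m$ meets every segment contained in $R_m$;
\item[(b)] if $h\notin N\Z^2$ and $R_m\cap(R_{m'}+h)$ contains a segment, then $E_m$ meets $E_{m'}+h$.
\end{itemize}
In (b), consider the $N$ pairs $(w,w-h)$ with $w$ in the segment. Each involves two distinct classes and shares a class with at most two other pairs. Hence at least $N/3$ of the pairs involve pairwise disjoint sets of classes. So each of the $O_n(N^2)$ conditions fails with probability at most $e^{-cN}$, where $c=c(n)>0$. Suitable sets therefore exist for large $N$, and a search finds them.

Consider any partition into translated pieces, and translate it so that it contains some $E_m$. Put $I=\{0\}\times[-N,N)$. If a member $E_{m'}+h$ meets $I$, then $R_m\cap(R_{m'}+h)$ contains a segment, so $h\in N\Z^2$ by (b). Hence every standard piece meeting $I$ belongs to the partition. By (a), these include $E_1,\dots,E_n$, $E_n\pm(N,0)$ and $E_n\pm(0,N)$. Repeating the argument from these pieces shows that all standard pieces occur.
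\end{proof}

The \emph{shadow} of a subset of $\Z^d\times H$ is its projection to $\Z^d$.

\begin{proposition}[Stacking]\label{stack}
Let $G=\Z^d\times(\Z^2/\Gamma)$, and let $F_1,\dots,F_n\subset G$ be finite and non-empty, with $n\geq4$. Suppose that $F_n$ has shadow $\{0\}$ and that the shadow of $\bigcup F_m$ contains the standard basis of $\Z^d$. Then one can compute $N$ and a finite set $F\subset\Z^d\times\Z^2$, with the same shadow as $\bigcup F_m$, whose tiling sets are exactly the translates of the sets
\[
A^*=\{(z,Nw):(z,w+\Gamma)\in A\},\qquad A\oplus F_1=\dots=A\oplus F_n=G.
\]
The points of $F$ are distinct modulo $\{0\}\times N\Gamma$.
\end{proposition}

\begin{proof}
Lift each $F_m$ to $\Z^d\times\Z^2$ by choosing one preimage of each point. For each member $\gamma$ of a basis of $\Gamma$, append the set obtained from $F_n$ by moving one point by $(0,\gamma)$. A tiling set of $F_n$ is a tiling set of this new set exactly when it is $(0,\gamma)$-invariant. So the solutions of the enlarged system, again written $F_1,\dots,F_n$, are the preimages of the original solutions. Using Lemma \ref{jigsaw}, define
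\begin{equation}\label{stacked}
F=\bigcup_{m=1}^n\{(z,Nw+e):(z,w)\in F_m,\ e\in E_m\}.
\end{equation}
The listed points are distinct, even modulo $\{0\}\times N\Gamma$.

Let $A'$ be a tiling set of $F$. Each plane $\{z\}\times\Z^2$ is partitioned into pieces $E_m+h$, and all these $h$ lie in one class $o(z)$ modulo $N$. The plane contains a copy of $E_n$, and therefore a point $(z,w)$ of $A'$. For each basis vector $z'$, the translate of $F$ by this point has pieces in the planes over both $z$ and $z+z'$. Hence $o(z)=o(z+z')$, and $o$ is constant. After a translation, $A'\subset\Z^d\times N\Z^2$. Such a set is a tiling set of $F$ precisely when it places each standard piece once in each plane. For the pieces $E_m+Nw$, this is the tiling equation for $F_m$.
\end{proof}

A \emph{domino set} is a finite non-empty set $\D$ with relations $H_5,H_7\subset\D^2$. It is \emph{solvable} if some $\theta\colon\Z^2\to\D$ obeys
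\begin{equation}\label{domino}
(\theta(k,l),\theta(k+1,l))\in H_5,\qquad(\theta(k,l),\theta(k,l+1))\in H_7
\end{equation}
for all $k,l$. By Berger's theorem \cite{Ber}, solvability is undecidable. The remaining sections prove the following.

\begin{theorem}[Thin systems]\label{system}
From a domino set one can compute $M,Q$ and a system $A\oplus F_m=G$, $1\leq m\leq n$, of either of the following kinds.
\begin{itemize}
\item[(A)] $G=\Z^2\times(\Z/M\Z\times\Z/Q\Z)$, and every $F_m$ has shadow in $\Delta$.
\item[(B)] $G=\Z\times(\Z\times\Z/Q\Z)$, and every $F_m$ lies over $0$, except that $F_1,F_2,F_3$ also have points in $\{(1,0)\}\times\Z/Q\Z$.
\end{itemize}
The system obeys the hypotheses of Proposition \ref{stack}. It has a solution if and only if the domino set is solvable, and it has no periodic solution.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{fibres}--\ref{undec} and Corollary \ref{dichotomy}]
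Apply Proposition \ref{stack}, noting that $A^*$ is periodic if and only if $A$ is. In case (B), the set \eqref{stacked} obeys \eqref{shape}, because $E_1,E_2,E_3\subset\{0\}\times\Z$. In case (A), it lies in $\Delta\times\Z^2$ and all its tiling sets are $N\Gamma$-invariant. It therefore descends, with its tiling sets, to $\Z^2\times G_0$ with $G_0=\Z^2/N\Gamma$. A solvable domino set now gives Theorems \ref{fibres} and \ref{layers}, and Berger's theorem gives Theorem \ref{undec}.

The positive parts of Corollary \ref{dichotomy} follow from \cite{GT2,BH} and the remark on subgroups in the introduction. The negative parts follow from the same remark, after an injective affine map takes $\Delta$, respectively $\{0,1\}$, into $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cts}]
Let $F$ be as in Theorem \ref{layers}. Then $\Omega=F+[0,1]^3$ tiles $\R^3$. Suppose it does so, up to null sets, with a set $A$ invariant under a full-rank lattice. The half-open cubes $a+f+[0,1)^3$ then partition $\R^3$.

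We use the standard fact that such cubes can be slid. Let $\phi\colon\R\to\R$ obey $\phi(t+1)=\phi(t)+1$. The $i$th coordinates of the corners of the cubes meeting a line parallel to the $i$th axis form a coset of $\Z$, and $\phi$ acts on this coset as a translation. So applying $\phi$ to the $i$th coordinate of every corner gives another partition. Consequently the coordinatewise image $\phi(A)$ is a tiling set of $\Omega$.

Choose a $\Q$-linear $\phi\colon\R\to\Q$ with $\phi(1)=1$, close enough to the identity on the entries of a basis of the period lattice that the image is again a basis. Then $\phi(A)$ is invariant under a finite index subgroup of $\Z^3$. Applying the floor function to it gives a periodic tiling set of $F$ in $\Z^3$, a contradiction.
\end{proof}

\section{Reduction to a system of functional equations}

From now on $G=X\times V$, where $X$ is the \emph{horizontal} group and $V$ is finite cyclic. A \emph{factor} of a finite cyclic group $O$ is a subgroup $P$ whose order is coprime to its index. It has a unique complement, denoted $O^P$. Every element of $G$ has a component in each factor of $V$.

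For finite $Y,Y'\subset G$, write $Y\sim Y'$ for the equation $1_A*1_Y=1_A*1_{Y'}$ in the unknown set $A$. Suppose that our system contains $A\oplus F=G$, that $Y\subset F$, and that $Y'$ is disjoint from $F\setminus Y$. Then $Y\sim Y'$ is equivalent to the tiling equation
\begin{equation}\label{exchange}
A\oplus\bigl((F\setminus Y)\cup Y'\bigr)=G.
\end{equation}

Throughout this section $A\oplus F=G$, and $O\leq V$ is a subgroup contained in $F$. Then $A$ meets each coset of $O$ at most once. Let $P\leq O$ be a factor of $V$. For $z\in A+O$, let $c_P(z)$ be the $P$-component of the unique point of $A$ in $z+O$. We call $c_P$ the \emph{$P$-output relative to $O$}.

\begin{example}[Encoding invariance]\label{invariance}
For $U\leq O$, the equation $U\sim U+g$ says that $A+U$ is $g$-invariant. If $U=O^P$ and $g$ has zero $P$-component, it says that $A+O$ is $g$-invariant and $c_P(z+g)=c_P(z)$. We then say that $c_P$ is \emph{invariant under $g$}.
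\end{example}

\begin{lemma}[Cycle test]\label{cycle}
Let $P_1,\dots,P_n\leq O$, $n\geq2$, be factors of $V$ of pairwise coprime orders, with sum $P$ and outputs $c_1,\dots,c_n$. Let $u_1,\dots,u_n\in G$ have zero $P$-component, and suppose that $c_i$ is invariant under $u_j$ whenever $j\neq i$. Reading indices modulo $n$, the equation
\[
O\sim O^P+\Bigl\{v+\sum_{i:\,v_{i-1}\neq0}u_i\ :\ v=(v_1,\dots,v_n)\in P\Bigr\}
\]
holds if and only if for every $z\in A+O$ there is an $i$ with $c_i(z-u_i)=c_i(z)$.
\end{lemma}

We call this equation the \emph{cycle test} for $(P_1,u_1),\dots,(P_n,u_n)$.

\begin{proof}
Both convolutions vanish outside $A+O$. Inside $z+O$, the element $v$ contributes the coset of $O^P$ whose $P_i$-component is
\[
v_i+c_i(z)\quad\text{if }v_{i-1}=0,\qquad v_i+c_i(z-u_i)\quad\text{if }v_{i-1}\neq0.
\]
The equation says that this map $P\to P$ is bijective for each $z$. If $c_i(z-u_i)=c_i(z)$, then the image determines $v_i$, then $v_{i+1}$, and so on around the cycle. If instead every $v_i=c_i(z)-c_i(z-u_i)$ is non-zero, then this $v$ has the same image as $0$.
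\end{proof}

Cycle tests only forbid non-constancy, and we also need to force it. A \emph{block decomposition of type $(a,b)$} of $\Z/r\Z$ is a partition into blocks of size $a$ or $b$, in which the elements of each block $B$ are named $(B,j)$, $j\in\Z/|B|\Z$. One exists when $a,b$ are coprime and $r\geq ab$.

A \emph{variable} with finite non-empty label set $L$ consists of the following data.
\begin{itemize}
\item Factors $P=\bigoplus_{\lambda\in L}P_\lambda$ and $K=\Z/r^2\Z$ of $V$, with $P\leq O$ and $K\cap O=rK$. Here $|P_\lambda|=a_\lambda b_\lambda<r$, and all the $a_\lambda,b_\lambda,r$ are distinct primes. We put $m=|P|$ and write $k$ for the element $1$ of $K$. For each prime $\ell\mid m$ we fix $\varepsilon_\ell\in P$ of order $\ell$.
\item For each $\lambda$, a block decomposition of $\Z/r\Z$ of type $(a_\lambda,b_\lambda)$.
\item Elements $g_m,g_r\in X$ and homomorphisms $x\mapsto[x]_m\in\Z/m\Z$ and $x\mapsto[x]_r\in\Z/r\Z$, with $[g_m]_m=1$, $[g_r]_r=1$, $[g_m]_r=0$ and $[g_r]_m=0$.
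\end{itemize}
Assume that $A+O$ is $k$-invariant. A label $\lambda$ is \emph{active} at $z\in A+O$ if $c_{P_\lambda}$ is non-constant on $z+K$.

Consider a point of $G$ with horizontal part $x$ and $K$-component $q+rq'$, where $0\leq q<r$ and $q'\in\Z/r\Z$. Write $q+[x]_r=(B,j)$ in the decomposition belonging to $\lambda$, and put $\ell=|B|$. We say that the point \emph{displays} $\lambda$ if
\begin{equation}\label{display}
\text{its $P$-component is }j\varepsilon_\ell,\qquad q'=(B,[x]_m\bmod\ell).
\end{equation}

Let $\mu\colon P\to\{0,1,2\}$ be the constant $1$ plus the convolution of the functions $1_{\{0\}}-1_{\{\varepsilon_\ell\}}$ over all primes $\ell\mid m$. It is non-constant, and its sum over each coset of $\langle\varepsilon_\ell\rangle$ is $\ell$. Let $v_1,\dots,v_m$ be a list containing each $v\in P$ exactly $\mu(v)$ times. By the Chinese remainder theorem we can choose integers $h_1,\dots,h_m$ with the following property: for each prime $\ell\mid m$ and each coset of $\langle\varepsilon_\ell\rangle$, the $\ell$ numbers $h_i$ with $v_i$ in that coset are distinct modulo $\ell$. The \emph{activation equations} of the variable, relative to $O$, say that $c_P$ is invariant under $g_m$ and $g_r-k$, and that
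\begin{equation}\label{act}
O\sim O^{P+rK}+\{h_ig_m+ug_r+v_i:1\leq i\leq m,\ 0\leq u<r\}.
\end{equation}

\begin{lemma}[Activation]\label{activation}
\textup{(i)} If the activation equations hold, then some label is active at every $z\in A+O$.

\textup{(ii)} Suppose that $A+O$ and a function $\lambda\colon A+O\to L$ are both invariant under $O$, $g_m$, $g_r$ and $k$, and that each $z\in A$ displays $\lambda(z)$. Then the activation equations hold, and $\lambda(z)$ is the unique active label at each $z\in A+O$.
\end{lemma}

\begin{proof}
(i) Inside $z+O$, the pair $(i,u)$ in \eqref{act} contributes one coset of $O^{P+rK}$, with $P$-component $c_P(z-uk)+v_i$. By \eqref{act}, every element of $P$ arises in this way exactly $r$ times. If $c_P$ were constant on $z+K$, then $\mu$ would be constant.

(ii) The invariances and the claim about active labels are immediate from \eqref{display}. Fix $z\in A+O$, with horizontal part $x$ and $K$-component congruent to $q$ modulo $r$. As $u$ varies, $q+[x]_r-u=(B,j)$ runs through $\Z/r\Z$. So \eqref{act} asks that
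\[
(i,(B,j))\longmapsto\bigl(v_i+j\varepsilon_\ell,\ (B,([x]_m-h_i)\bmod\ell)\bigr),\qquad\ell=|B|,
\]
be a bijection onto $P\times\Z/r\Z$. The image determines $B$, the residue of $h_i$ modulo $\ell$, and the coset $v_i+\langle\varepsilon_\ell\rangle$. It therefore determines $i$, and then $j$.
\end{proof}

\section{Reduction to a ``Sudoku puzzle'' with three columns}

Fix a domino set $\D$. The \emph{symbols} are the elements $(\rho,\xi^{(5)},\xi^{(7)},\omega)$ of
\[
\Sigma=\Z/35^2\Z\times(\Z/5^2\Z)^\times\times(\Z/7^2\Z)^\times\times\D.
\]
Consider three symbols, indexed by $i=1,2,3$. For $p\in\{5,7\}$, abbreviate $\xi_i=\xi_i^{(p)}$. The triple is \emph{balanced at $p$} if $\xi_1+\xi_2+\xi_3\equiv0\pmod p$. It is \emph{rising at $p$} if $\xi_1+\xi_2=-p\xi_3$ and $\xi_3\not\equiv\pm\xi_1\pmod p$.

\begin{definition}[Three-column Sudoku]
A triple of symbols is \emph{legal} if the following hold for both primes $p$.
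\begin{itemize}
\item[(S0)] $\rho_1+\rho_2+\rho_3=0$, and $\xi_i=\rho_i\bmod p^2$ whenever $p\nmid\rho_i$.
\item[(S1)] If the triple is balanced at $p$, then $\xi_1+\xi_2+\xi_3=0$.
\item[(S2)] If $\{i,j,k\}=\{1,2,3\}$ and $\xi_i+\xi_j=pt$ with $p\nmid t$, then $\xi_k$ is congruent modulo $p$ to one of $-t,\xi_i,\xi_j$.
\item[(S3)] If the triple is balanced at both primes, then $\omega_1=\omega_2=\omega_3$.
\item[(S4)] If it is rising at $p$ and balanced at the other prime, then $(\omega_1,\omega_3)\in H_p$.
\end{itemize}
A \emph{Sudoku solution} is a triple of \emph{columns} $f_1,f_2,f_3\colon\Z\to\Sigma$ such that $(f_1(n_1),f_2(n_2),f_3(n_3))$ is legal whenever $n_1+n_2+n_3=0$.
\end{definition}

Write $\rho_i(n),\xi_i^{(p)}(n),\omega_i(n)$ for the components of $f_i(n)$. By (S0), $\rho_i(n+1)-\rho_i(n)=\rho_j(n'+1)-\rho_j(n')$ for all $i\neq j$ and all $n,n'$. So the $\rho_i$ are affine with a common slope. We call the solution \emph{non-degenerate} if this slope is coprime to $35$.

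\begin{theorem}[Solution of the puzzle]\label{sudoku}
If $\D$ is solvable, then there is a Sudoku solution with $\rho_i(n)=n$. If there is a non-degenerate Sudoku solution, then $\D$ is solvable and the first column of that solution is not periodic.
\end{theorem}

This is proved in the next section. Here we deduce Theorem \ref{system} from it.

\subsection{The group}
Identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$. Choose $\gamma\geq|\Sigma|$ congruent to $1$ modulo $1155=3\cdot11\cdot35$, and put $\gamma'=\gamma+1155$, $a=\gamma^3$ and $b=(\gamma')^3$. Then $a,b,a+b,1155$ are pairwise coprime. We use five variables, with label sets
\begin{gather*}
L_1=L_2=L_3=\{0,\dots,\gamma'-1\},\\
L_4=(\Z/\gamma\Z)^3\sqcup(\Z/\gamma'\Z)^3,\qquad L_5=\{0,1\}.
\end{gather*}
Call $(\lambda_1,\dots,\lambda_5)\in\prod L_j$ \emph{admissible} if two conditions hold. First, $(\lambda_1,\lambda_2,\lambda_3)-\lambda_4$, computed in the group containing $\lambda_4$, is a legal triple of symbols. Second, $\lambda_5=1$ if and only if the component $\rho_1$ of this triple lies in $\{0,\dots,10\}$ modulo $35$.

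The data of the $j$th variable carry a subscript $j$. Choose all their primes distinct and not dividing $1155ab(a+b)$. Let $S=\Z/a\Z\times\Z/b\Z$ be the group of \emph{slots} and $T=\Z/(a+b)\Z$ the group of \emph{tags}. Let $C=C_3\times C_{11}\times C_{35}$, where $C_n=\Z/n\Z$. Put
\[
V=S\times T\times C\times\prod_{j=1}^5(P_j\times K_j),\qquad W=C\times\prod_{j=1}^5(P_j\times r_jK_j),
\]
and put $O=T+W$ and $O'=S+W$. The group $V$ is cyclic; let $Q$ be its order.

Let $\mathcal M$ consist of the pairwise coprime numbers $a,b,a+b,3,11,35$ and $m_j,r_j$ for $1\leq j\leq5$, and let $M$ be their product. We define $X$, elements $e_1,e_2$ and $g_n$ ($n\in\mathcal M$) of $X$, and a homomorphism $\pi\colon X\to\Z/M\Z$, separately in the two cases of Theorem \ref{system}.
\begin{itemize}
\item[(A)] $X=\Z^2\times\Z/M\Z$, $e_1=(1,0,0)$, $e_2=(0,1,0)$, $g_n=(0,0,M/n)$, and $\pi(x)=x_2M/35+x_3$.
\item[(B)] $X=\Z^2$, $e_1=(1,0)$, $e_2=(0,M/35)$, $g_n=(0,M/n)$, and $\pi(x)=x_2$.
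\end{itemize}
Define coordinates $[x]_n\in\Z/n\Z$ by $\pi(x)=\sum_{n\in\mathcal M}[x]_nM/n$. In both cases $g_n$ has $n$-coordinate $1$ and all other coordinates $0$, while all coordinates of $e_1$ and of $e_2-g_{35}$ vanish. The subgroup $\Lambda=\Z e_1+\Z e_2$ is free of rank two.

\subsection{The equations}
Let $c_j,t_3,t_{11}$ denote the outputs in $P_j,C_3,C_{11}$ relative to $O$. We impose the following.
\begin{itemize}
\item[(E1)] $A\oplus F_O=A\oplus F_{O'}=G$, where
\begin{align*}
F_O&=\{ig_a+i'g_b:0\leq i<a,\ 0\leq i'<b\}+O,\\
F_{O'}&=\{ig_{a+b}:0\leq i<a+b\}+O'.
\end{align*}
\item[(E2)] The set $A+W$ and the outputs $t_3,t_{11}$ are invariant under every $k_i$. Each $c_j$ is invariant under $k_i$ for $i\neq j$.
\item[(E3)] The outputs $c_1,c_2,c_3$ are invariant under $e_1,e_2,e_1-e_2$ respectively, and $c_4$ is invariant under both $e_1$ and $e_2$.
\item[(E4)] Variables $1,2,3$ obey their activation equations relative to $O'$. Variables $4,5$ obey theirs relative to $O$.
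\item[(E5)] The outputs $c_5,t_{11}$ are invariant under $g_3$; the outputs $c_5,t_3$ under $g_{11}$; and the outputs $t_3,t_{11}$ under $e_2-g_{35}$. The cycle test for $(P_{5,0},k_5),(C_3,g_3)$ holds, as does that for $(P_{5,1},k_5),(C_{11},g_{11})$. Finally,
\begin{equation}\label{seed}
O\sim O^C+\{ig_3+i'g_{11}+ng_{35}\},
\end{equation}
where $0\leq i<3$, $0\leq i'<11$ and $0\leq n<35$.
\item[(E6)] For every inadmissible $(\lambda_1,\dots,\lambda_5)$, the cycle test for $(P_{1,\lambda_1},k_1),\dots,(P_{5,\lambda_5},k_5)$ holds.
\end{itemize}
All cycle tests are relative to $O$.

\subsection{From a tiling set to a Sudoku solution}\label{sound}
Let $A$ obey (E1)--(E6). In this subsection activity is understood relative to $O$.

Every variable has an active label at every $z\in A+O$. For $j=4,5$ this is Lemma \ref{activation}(i). For $j\leq3$ we may assume $z\in A$. By (E2), each coset $z+ik_j+W$ contains a point of $A$. Since $W\leq O\cap O'$, the $P_j$-outputs relative to $O$ and to $O'$ agree on $z+K_j$, so Lemma \ref{activation}(i) applies again.

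Fix $z_0\in A$ and an ordering of each $L_j$. By (E3), $z_0+\Lambda\subset A+O$. For $x=x_1e_1+x_2e_2$, let $\lambda_j(x)$ be the least active label of variable $j$ at $z_0+x$, and put
\begin{equation}\label{indices}
(n_1,n_2,n_3)=(x_2,\ x_1,\ -x_1-x_2).
\end{equation}
The tuple $(\lambda_j(x))_j$ is admissible. Indeed, by (E2) we can move $z_0+x$ along the five groups $K_j$ independently, to a point $z$ such that for each $j$ the $P_{j,\lambda_j(x)}$-output differs at $z$ and $z-k_j$. By Lemma \ref{cycle}, the cycle test of this tuple fails, so it is not among the tests (E6).

By (E3), $\lambda_4$ is constant, and for $i\leq3$ the label $\lambda_i$ depends only on $n_i$. Hence
\[
(f_1(n_1),f_2(n_2),f_3(n_3))=(\lambda_1(x),\lambda_2(x),\lambda_3(x))-\lambda_4
\]
defines a Sudoku solution. If $A$ is periodic, then so is $f_1$.

We claim that this solution is non-degenerate. Put $t=(t_3,t_{11})$, and for $0\leq n<35$ consider the list
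\begin{equation}\label{list}
t(z_0-ne_2-ig_3-i'g_{11}),\qquad0\leq i<3,\quad0\leq i'<11.
\end{equation}
Suppose $\lambda_5(-ne_2)=0$. By the invariances of $c_5$, the label $0$ is active throughout $z_0-ne_2+\Z g_3+\Z g_{11}$. The first cycle test in (E5) and the $k_5$-invariance of $t_3$ then show that $t_3$ is $g_3$-invariant on this set. So is $t_{11}$. Hence every multiplicity in \eqref{list} is divisible by $3$. In the same way, if $\lambda_5(-ne_2)=1$, every multiplicity is divisible by $11$.

By \eqref{seed} and the invariance under $e_2-g_{35}$, each of the $33$ possible values occurs exactly $35$ times in all the lists together. The only way to write $35$ as a non-negative multiple of $3$ plus a non-negative multiple of $11$ is $24+11$. So the lists with $\lambda_5=1$ have $33\cdot11$ entries in total, and there are exactly $11$ such lists. By admissibility, $\rho_1(-n)\bmod35$ lies in $\{0,\dots,10\}$ for exactly $11$ values $0\leq n<35$. If the slope of $\rho_1$ were divisible by $5$ or by $7$, this number would be divisible by the same prime. This proves the claim.

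\subsection{From a Sudoku solution to a tiling set}\label{complete}
Let $f_1,f_2,f_3\colon\Z\to\Sigma$ be arbitrary for the moment. In each coset of $\Lambda$ in $X$, choose a representative $x_0$ with $[x_0]_{35}=0$. For $x=x_0+x_1e_1+x_2e_2$, use \eqref{indices} to define
\[
\sigma(x)=(f_1(n_1),f_2(n_2),f_3(n_3)).
\]
Note that $n_1\equiv[x]_{35}\pmod{35}$.

Decompose $\Z/(a+b)\Z$ into one block of size $a$ and one of size $b$. Fix bijections of $\Z/a\Z$ with $(\Z/\gamma\Z)^3$ and of $\Z/b\Z$ with $(\Z/\gamma'\Z)^3$. Given $x\in X$ and $s=(s_a,s_b)\in S$, write $[x]_{a+b}=(B,j)$, $\ell=|B|$ and $\{\ell,\ell'\}=\{a,b\}$. Call $(x,s)$ \emph{occupied} if
\[
[x]_\ell=j,\qquad[x]_{\ell'}=s_{\ell'}.
\]
For an occupied pair, let $\lambda_4\in L_4$ be the triple corresponding to $s_\ell$. Define
\begin{equation}\label{tag}
(\lambda_1,\lambda_2,\lambda_3)=\sigma(x)+\lambda_4,\qquad\tau=(B,(\lambda_1,\lambda_2,\lambda_3))\in T,
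\end{equation}
where the sum is taken in the group containing $\lambda_4$ and is represented by least non-negative residues. Let $\lambda_5=1$ if $[x]_{35}\in\{0,\dots,10\}$, and $\lambda_5=0$ otherwise.

For each occupied $(x,s)$ and each element of $\prod_jK_j/r_jK_j$, we put one point in $A$. Its $T$-component is $\tau$, and it displays $\lambda_j$ in variable $j$ for each $j$. To specify its $C$-component, decompose $\Z/35\Z$ into the block $\{0,\dots,10\}$ and eight blocks of size $3$. Write $[x]_{35}=(B',j')$, $n=|B'|$ and $\{n,n'\}=\{3,11\}$. The components in $C_n$, $C_{n'}$ and $C_{35}$ are respectively
\begin{equation}\label{seedmodel}
j',\qquad[x]_{n'},\qquad(B',[x]_n).
\end{equation}
We now check the equations.

\emph{(E1).} The set $A$ meets each coset of $O$ at most once. Given $s$ and $[x]_{a+b}$, exactly one value of $([x]_a,[x]_b)$ makes $(x,s)$ occupied. Thus $A\oplus F_O=G$.

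A coset of $O'$ is specified by $x$, a tag $\tau=(B,y)$, and an element of $\prod_jK_j/r_jK_j$. With $\ell=|B|$, it meets $A$ if and only if
\begin{equation}\label{tagocc}
[x]_{a+b}=(B,[x]_\ell).
\end{equation}
It then does so exactly once, since $s_{\ell'}=[x]_{\ell'}$ and $\lambda_4=y-\sigma(x)$ are forced. Given $\tau,[x]_a,[x]_b$, exactly one value of $[x]_{a+b}$ obeys \eqref{tagocc}. Thus $A\oplus F_{O'}=G$.

\emph{(E2) and (E3).} The tag and the $C$-component depend only on $(x,s)$. The output $c_j$ depends only on $\lambda_j$, $[x]_{r_j}$ and the coordinate in $K_j/r_jK_j$. This gives (E2). Occupancy, $\lambda_4$ and $[x]_{r_j}$ are $\Lambda$-invariant, and $n_1,n_2,n_3$ are invariant under $e_1,e_2,e_1-e_2$ respectively. This gives (E3).

\emph{(E4).} Let $j\leq3$. By \eqref{tagocc}, membership of $A+O'$ depends only on $\tau,[x]_a,[x]_b,[x]_{a+b}$. By \eqref{tag}, the label $\lambda_j$ is a function of $\tau$ alone. Neither description involves $\sigma$, and both are invariant under $O'$, $g_{m_j}$, $g_{r_j}$ and $k_j$. So Lemma \ref{activation}(ii) applies. It also applies for $j=4,5$, since $A+O$, $\lambda_4$ and $\lambda_5$ depend only on $s,[x]_a,[x]_b,[x]_{a+b},[x]_{35}$.

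\emph{(E5).} The invariances are clear from the definitions. Where $\lambda_5=0$, the output $t_3$ is $g_3$-invariant and the $P_{5,1}$-output vanishes. Where $\lambda_5=1$, the output $t_{11}$ is $g_{11}$-invariant and the $P_{5,0}$-output vanishes. So both cycle tests hold. The map from $([x]_3,[x]_{11},[x]_{35})$ to the element \eqref{seedmodel} of $C$ is a bijection, which gives \eqref{seed}.

\emph{(E6).} Now suppose that $(f_1,f_2,f_3)$ is a Sudoku solution with $\rho_i(n)=n$. At each point the only active labels are $\lambda_1,\dots,\lambda_5$, and they form an admissible tuple. So every inadmissible tuple contains an inactive label, and its test holds.

\subsection{The shape of the tiles}
Every equation in (E2)--(E6) has the form $Y\sim Y'$, with $Y$ contained in $F_O$ or $F_{O'}$. The unions in \eqref{exchange} are disjoint whether or not $\D$ is solvable. For (E2)--(E5), we have just found a solution of (E1)--(E5) from arbitrary $f_i$, and an overlap would make it cover some point twice. For (E6), we have $Y=F_O\cap V$ and $Y'\subset V$. We thus obtain a computable system of tiling equations.

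The element $e_1$ occurs in only three of them, all in (E3). Their tiles have the form $(F_O\setminus U)\cup(U+e_1)$ or, after translation by $e_2$, the form $((F_O\setminus U)+e_2)\cup(U+e_1)$, where $U\leq V$. List these three first and $F_O$ last. In case (B), the elements $e_2$ and $g_n$ lie over $0$, and hence so do all the other tiles. In case (A), the elements $g_n$ lie over $0$, and $e_2$ occurs in the other tiles only through invariance under $e_2$ or $e_2-g_{35}$. So all shadows lie in $\Delta$, and together they cover $\Delta$.

The system therefore has the required shape. Its remaining properties follow from Sections \ref{sound} and \ref{complete} and Theorem \ref{sudoku}. This proves Theorem \ref{system}.

\section{Solving the three-column puzzle}

Let $p\in\{5,7\}$. For a non-zero $p$-adic integer $z$, let $\nu_p(z)$ be its valuation, and let
\[
D_p(z)=z/p^{\nu_p(z)}\bmod p^2
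\]
record its last two significant digits.

\begin{lemma}\label{model}
Let $z_1,z_2,z_3\in\Z_p$ be non-zero with sum zero. Then the residues $\xi_i=D_p(z_i)$ obey \textup{(S1)} and \textup{(S2)}. They are balanced if and only if the three valuations are equal. If they are rising, then $\nu_p(z_3)=\nu_p(z_1)+1$.
\end{lemma}

\begin{proof}
If the valuations are equal, then $\sum\xi_i=0$. Otherwise two of them are equal and smaller than the third. The corresponding residues cancel modulo $p$, so $\sum\xi_i$ is a unit. This proves (S1) and the criterion for balance.

Suppose $\xi_i+\xi_j=pt$ with $p\nmid t$. If $\nu_p(z_i)=\nu_p(z_j)$, then $\nu_p(z_k)=\nu_p(z_i)+1$ and $\xi_k\equiv-t\pmod p$. Otherwise $\xi_k$ is congruent to $-\xi_i\equiv\xi_j$ or to $-\xi_j\equiv\xi_i$. This proves (S2). For a rising triple and $k=3$, the second alternative is excluded.
\end{proof}

The converse rests on the following analogue of the ``tetris move'' of \cite{GTa}.

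\begin{lemma}[Passing to the next scale]\label{step}
Let $\xi_1,\xi_2,\xi_3\colon\Z\to(\Z/p^2\Z)^\times$ obey \textup{(S1)} and \textup{(S2)} whenever their arguments sum to zero, and suppose that $\xi_i(n)=n$ for $p\nmid n$. Then there are a unit $\eta\equiv1\pmod p$ and integers $\kappa_i$ with sum zero such that
\[
\xi_i(pm)=\eta\,(m+p\kappa_i)\qquad\text{whenever }p\nmid m.
\]
\end{lemma}

\begin{proof}
Call an integer a unit if it is prime to $p$. Let $m,n$ be units, and apply (S2) with the argument $pm$ in column $i$ and the arguments $n$ and $-n-pm$ in the other two. This shows that $\xi_i(pm)$ is congruent to $m$, $n$ or $-n$ modulo $p$. Taking $n=1$ and $n=2$, we get $\xi_i(pm)\equiv m\pmod p$. Write $\xi_i(pm)=m+ps_i(m)$ with $s_i(m)\in\Z/p\Z$. By (S1),
\begin{equation}\label{cauchy}
s_1(m_1)+s_2(m_2)+s_3(m_3)=0
\end{equation}
for all units $m_i$ with sum zero.

Fix $h\in\Z$. If $i\neq j$ and $m$, $m+h$, $m'$, $m'+h$, $m+m'+h$ are units, two applications of \eqref{cauchy} give
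\[
s_i(m+h)-s_i(m)=s_j(m'+h)-s_j(m').
\]
Any two choices of $(i,m)$ with $m$ and $m+h$ units can be compared with a common $(j,m')$. Indeed, $j$ must avoid at most two indices, and $m'$ at most four residue classes modulo $p$. So this difference has a value $\delta(h)$ independent of $i$ and $m$. Choosing $m$ with $m$, $m+h$ and $m+h+h'$ all units shows that $\delta$ is additive. Hence $s_i(m)=\delta(1)m+\kappa_i$ for units $m$. By \eqref{cauchy} at $(1,1,-2)$, the $\kappa_i$ have integer representatives with sum zero. Take $\eta=1+p\delta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sudoku}]
Suppose that $\theta$ obeys \eqref{domino}. Let $(\zeta_1,\zeta_2,\zeta_3)=\frac{35^2}{3}(1,1,-2)$. These numbers lie in $p^2\Z_p$ for both primes, and are not integers. Put
\begin{gather*}
\rho_i(n)=n,\qquad\xi_i^{(p)}(n)=D_p(n+\zeta_i),\\
\omega_i(n)=\theta(\nu_5(n+\zeta_i),\nu_7(n+\zeta_i)).
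\end{gather*}
Rule (S0) is clear, and the other rules follow from Lemma \ref{model}.

Conversely, consider a non-degenerate solution, and fix $p$. We claim that there are $\zeta_i=\zeta_i^{(p)}\in\Z_p$ with sum zero, and units $\eta_0,\eta_1,\dots$, all congruent modulo $p$, such that
\begin{equation}\label{structure}
\xi_i^{(p)}(n)=\eta_kD_p(n+\zeta_i)\qquad\text{whenever }\nu_p(n+\zeta_i)=k.
\end{equation}
By (S0) and non-degeneracy, this holds for $k=0$ with integers $\zeta_i$ of sum zero. Suppose that it holds up to level $k$ with such integers. Apply Lemma \ref{step} to the functions $m\mapsto\eta_k^{-1}\xi_i^{(p)}(p^km-\zeta_i)$. Replacing $\zeta_i$ by $\zeta_i+p^{k+2}\kappa_i$ and setting $\eta_{k+1}=\eta\eta_k$ gives \eqref{structure} at level $k+1$, and does not disturb the earlier levels. The shifts converge in $\Z_p$, which proves the claim.

Suppose that $f_1$ has period $h>0$. Take $p=5$ and $k=\nu_p(h)$, and choose $n$ with $n+\zeta_1\equiv h\pmod{p^{k+1}}$. Then \eqref{structure} gives $\xi_1^{(p)}(n+h)\equiv2\xi_1^{(p)}(n)\pmod p$, a contradiction.

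It remains to solve $\D$. For $k,l\geq0$, let
\[
Z_i(k,l)=\{n\in\Z:\nu_5(n+\zeta_i^{(5)})=k,\ \nu_7(n+\zeta_i^{(7)})=l\}.
\]
These sets are non-empty, and the choices below are possible, by the Chinese remainder theorem. Given $n\in Z_i(k,l)$ and $n'\in Z_{i'}(k,l)$, pick $j\notin\{i,i'\}$. Pick $n''\in Z_j(k,l)$ so that, for both primes, $D_p(n''+\zeta_j^{(p)})$ differs modulo $p$ from $-D_p(n+\zeta_i^{(p)})$ and from $-D_p(n'+\zeta_{i'}^{(p)})$. Complete $(n,n'')$ and $(n',n'')$ to triples with sum zero. By \eqref{structure}, both triples are balanced at both primes. So (S3) gives $\omega_i(n)=\omega_j(n'')=\omega_{i'}(n')$. Let $\theta(k,l)$ be this common value.

Now choose $n_1,n_2$ with
\begin{gather*}
n_1+\zeta_1^{(5)}\equiv5^k,\qquad n_2+\zeta_2^{(5)}\equiv-5^k-2\cdot5^{k+1}\pmod{5^{k+2}},\\
n_1+\zeta_1^{(7)}\equiv n_2+\zeta_2^{(7)}\equiv7^l\pmod{7^{l+1}},
\end{gather*}
and let $n_3=-n_1-n_2$. Then $n_1\in Z_1(k,l)$ and $n_3\in Z_3(k+1,l)$, and the triple is balanced at $7$. At the prime $5$, \eqref{structure} gives $\xi_1=\eta_k$, $\xi_1+\xi_2=-10\eta_k$ and $\xi_3\equiv2\eta_k\pmod5$, so the triple is rising. By (S4), $(\theta(k,l),\theta(k+1,l))\in H_5$. Exchanging the two primes gives the other relation in \eqref{domino}. Thus $\theta$ solves $\D$ on a quadrant, and by compactness $\D$ is solvable.
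\end{proof}

\end{document}
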